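\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cav}{\mathscr C}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\bar{\mathsf s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Generic Necessity of Sobolev's Stability Condition\\
for a Spinning Top Filled with an Ideal Liquid}
\author{Claude}
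\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a top, not necessarily symmetric, whose cavity is full of an
{\em inviscid} liquid, and let $\st$ be its rigid rotation in the upright
position. Sobolev gave a sufficient condition for the stability of $\st$. That
condition is known to be essentially necessary for a viscous liquid, while the
classical ellipsoidal examples show that it is not necessary for an ideal one. We
prove that these examples are exceptional. Among tops with a smooth, uniformly
convex cavity having some rotational symmetry about the axis, there is an open and
dense set on which $\st$ is nonlinearly stable if and only if Sobolev's condition
holds. For cavities of arbitrary smooth shape we find the exact generic threshold
of spectral instability, which contains a correction due to geostrophic flows.
Beyond this threshold the instability is nonlinear, is realized by classical
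solutions, and is uniform in the limit of vanishing viscosity.
\end{abstract}

\section*{\large Introduction}
A rigid top spinning upright can be stable for two different reasons. Either its
rotation minimizes the energy at given angular momentum, or it does not and the
top is held up by gyroscopic forces alone, as a slender top is. It has been
understood since Thomson and Tait that internal friction destroys stability of
the second kind. We ask whether it survives when there is no friction at all, but
the top carries an ideal liquid in a cavity $\cav$.

Let $A,B,C$ be the principal moments of inertia of the whole system at the fixed
point, $C$ being the axial one. Let $\beta^2$ be the product of the weight and the
height of the center of mass, and let $\st$ be the upright rigid rotation with
angular speed $\lambda$. In work done in the 1940s, Sobolev \cite{Sob} proved for
symmetric tops that $\st$ is linearly stable if
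\begin{equation}\label{sob}
\lambda^2(C-M)>\beta^2,\qquad M:=\max\{A,B\}.
\end{equation}
Rumyantsev \cite{Rum} observed that \eqref{sob} makes the energy a Liapunov
function. For a {\em viscous} liquid the converse is known as well, borderline
cases aside. It is due to Kostyuchenko, Shkalikov and Yurkin \cite{KSY} for the
linearized equations, and to Galdi and Mazzone \cite{GM} for the full ones; see
also \cite{GMM}. These instability proofs rest on dissipation. They say nothing
about an ideal liquid, nor about the growth rate as the viscosity $\nu$ tends to
zero.

For an ideal liquid the converse is in fact false. Kelvin and Greenhill already
knew that a sufficiently long spheroid full of liquid is linearly stable; see
\cite{KV} for the history. The linear problem has an operator formulation for
general cavities \cite{Sob,Yu}, but, to our knowledge, the region of instability
has been determined only when variables separate, chiefly for ellipsoids and
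cylinders \cite{Sob,IT,St}. For the cylinder, Stewartson \cite{St} found
infinitely many bands of instability, each due to a resonance between the nutation
and an inertial mode of the liquid. In a general cavity the spectrum of inertial
waves fills the interval $[-2\lambda,2\lambda]$ (see \cite{CV}), and no expansion
in modes is available. It is also known that an embedded eigenvalue of negative
energy can be made unstable by a suitable perturbation of the Hamiltonian
\cite{Gri,LZ}, or when a Fermi golden rule holds \cite{CPV}. However, the former
perturbations do not correspond to tops, and the latter approach needs a limiting
absorption principle, which fails already for a ball.

The objective of this paper is to settle the question for generic tops. Let
$\Gamma$ be a closed group of rotations about the axis: trivial, finite cyclic, or
$SO(2)$. We consider all tops $(A,B,C,\cav)$ with a smooth $\Gamma$-invariant
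cavity, in the $C^\infty$ topology. To each we attach a number $M'\le M$, defined
in \eqref{Mprime} by means of the geostrophic flows in $\cav$. For any given
$\lambda>0$ and $\beta\ge0$ we prove the following.
\begin{itemize}
\item[(I)] The spectrally unstable tops form an open set, which is contained and
dense in the set where $\lambda^2(C-M')<\beta^2$ (Theorem \ref{spectral}).
\item[(II)] Each of these tops is nonlinearly unstable for classical solutions of
the inviscid equations. Moreover, a suitable disturbance of size $\delta$ tilts
its axis by a fixed angle in a time $O(\log(1/\delta))$, for all weak solutions
and uniformly for $0\le\nu\le\nu_0$ (Theorem \ref{nonlinear}).
\item[(III)] If $\Gamma$ is not trivial and $\cav$ is uniformly convex, then
$M'=M$. On an open and dense set of such tops, {\em Sobolev's condition
\eqref{sob} is necessary and sufficient for nonlinear stability with an ideal
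liquid} (Theorem \ref{main}).
\end{itemize}
Thus an ideal liquid generically destroys gyroscopic stabilization, just as
friction does. The case $\beta=0$ is that of a free body. There (III) says that
the ``major axis rule'' for stability generically holds without any dissipation.

The main point is the density in (I). Suppose that all tops near a given one are
spectrally stable. We show that the mode of negative energy is then a holomorphic
function of a moment of inertia, although its frequency lies inside the spectrum
of inertial waves. The maximum principle transfers elliptic estimates from complex
to real frequencies, and makes the mode a Lipschitz function of the shape of the
cavity. On the other hand, a small bump on the wall radiates inertial waves, which
is incompatible with this bound unless the liquid is at rest at the bump. The
resulting overdetermined problem has no solution. No information on the type of
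the spectrum is used. Deriving an overdetermined problem from the failure of a
generic property is a familiar strategy for elliptic equations \cite{He}; here the
equation is hyperbolic.

The paper is organized as follows. Section 1 formulates the problem. Section 2
contains an abstract instability theorem that needs only an energy inequality.
Section 3 collects basic properties of the linearized operator, and Section 4
locates its spectrum. The nonlinear terms are treated in Section 5, and the
stability and instability theorems are proved in Section 6.

\section{\large Formulation of the Problem}
We use the principal frame $\{O,e_1,e_2,e_3\}$ of the whole system at the fixed
point $O$, and assume that the center of mass lies on the axis $e:=e_3$. We
identify $e^\perp$ with $\R^2$ and write $a_h$ for the component of $a$ in this
plane. The cavity $\cav$ is a bounded domain of class $C^\infty$ with outer normal
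$n$, and the liquid has unit density. Let $v$ be its relative velocity, $\omega$
the angular velocity of the body, and $k$ the upward unit vector. With
$\mathbb I=\diag(A,B,C)$ and $\ell(v)=\int_\cav x\times v$, the equations of
motion are \cite{GM}
\begin{equation}\label{motion}
\begin{gathered}
v_t+v\cdot\nabla v+\dot\omega\times x+2\omega\times v=\nu\Delta v-\nabla p,
\qquad \diver v=0\quad\text{in }\cav,\\
\dot{\mathsf m}+\omega\times\mathsf m=\beta^2k\times e,\qquad
\dot k+\omega\times k=0,\qquad \mathsf m:=\mathbb I\omega+\ell(v).
\end{gathered}
\end{equation}
On $\partial\cav$ we have $v\cdot n=0$ if $\nu=0$, and $v=0$ if $\nu>0$. The state
$\st$ is $(v,\omega,k)=(0,\lambda e,e)$. We take $\lambda>0$, the opposite sign
being a mirror image. In all proofs we rescale time so that $\lambda=1$, which
replaces $\beta^2$ by $b:=\beta^2/\lambda^2$.

By a {\em top} we mean a quadruple $(A,B,C,\cav)$ for which
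\begin{equation}\label{solid}
\tfrac12(A+B+C)\,{\rm Id}-\mathbb I-\int_\cav x\otimes x
\quad\text{is positive definite.}
\end{equation}
This matrix is the second moment of the mass of the solid, so \eqref{solid} holds
for every three-dimensional body. Let $\mathfrak T_\Gamma$ be the set of tops with
$\Gamma$-invariant cavity; we do not require $A=B$. Two tops are close if their
moments are close and one boundary is the normal graph, over the other, of a
$C^\infty$-small function. Locally $\mathfrak T_\Gamma$ is an open subset of a
Fr\'echet space, so it is a Baire space.

Let $\mathcal D$ be the space of smooth solenoidal fields with compact support in
$\cav$, let $L^2_\sigma$ be its closure in $L^2$, and let $P$ be the Helmholtz
projection. We write $\|\cdot\|_s$ for the norm of $H^s(\cav)$, on which $P$ is
bounded. The letter $c$ denotes positive constants. We identify
$U=(\eta,v)\in\HH:=\R^3\oplus L^2_\sigma$ with the field $\eta\times x+v$, where
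$v=0$ in the solid. If $dm$ is the mass distribution of the whole system, we equip
$\HH$ with the scalar product
\[
\ip U{U'}:=\int U\cdot U'\,dm
=\eta\cdot\mathbb I\eta'+\eta\cdot\ell(v')+\eta'\cdot\ell(v)+\int_\cav v\cdot v',
\]
whose norm $\|\cdot\|$ is equivalent to the product norm by \eqref{solid}.

A {\em weak solution} on $[0,T]$ is a triple with $v$ weakly continuous in
$L^2_\sigma$, $\omega$ and $k$ continuous, and $|k|=1$, such that the second line
of \eqref{motion} holds,
\begin{equation}\label{weak}
\frac d{dt}\int_\cav(v+\omega\times x)\cdot\varphi
=\int_\cav\big[v\otimes v:\nabla\varphi-2(\omega\times v)\cdot\varphi
+\nu\,v\cdot\Delta\varphi\big]\quad\text{for all }\varphi\in\mathcal D,
\end{equation}
and the energy $E=\frac12\|(\omega,v)\|^2+\beta^2k_3$ satisfies $E(t)\le E(0)$.
This class contains the classical solutions for $\nu=0$, and the global
Leray--Hopf solutions of \cite{GMM} for $\nu>0$. We call $\st$ {\em stable} if
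$\|v\|_0+|\omega-\lambda e|+|k-e|$ stays arbitrarily small along all weak
solutions for which it is initially small enough.

As perturbation variables we take
\[
\eta:=\omega-k,\qquad U:=(\eta,v),\qquad \kappa:=k_h,\qquad
y:=(U,\kappa)\in X:=\HH\oplus\R^2 .
\]
Define $J:\HH\to\R^2$, a $2\times2$ matrix $D$ and a quadratic form $Q$ by
\[
JU:=e\times\eta,\qquad D:=\diag(C-A-b,\;C-B-b),\qquad
Q(y):=\|U\|^2+\kappa\cdot D\kappa .
\]
The quantity $\mathsf m\cdot k$ is conserved, and
$2(E-\mathsf m\cdot k)=\|U\|^2-k\cdot\mathbb Ik+2bk_3$. Hence
$\EE:=2(E-\mathsf m\cdot k)+C-2b$ satisfies, as long as $k_3>0$,
\begin{equation}\label{energy}
\EE=Q(y)+O(|\kappa|^4),\qquad \EE(t)\le\EE(0).
\end{equation}

Next let $K$ be the bounded skew-adjoint operator on $\HH$ given by
\begin{equation}\label{K}
\begin{split}
\ip{KU}{U'}&:=2\int(e\times U)\cdot U'\,dm\\
&=(A+B-C)\,JU\cdot\eta'+JU\cdot\ell(v')-JU'\cdot\ell(v)
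+2\int_\cav(e\times v)\cdot v'.
\end{split}
\end{equation}
In the second line we used that $2e\times(\eta\times x)-(e\times\eta)\times x$ is
a gradient. We have $\dot k=k\times\eta$, and, up to quadratic terms,
\[
\frac d{dt}\big(\mathbb I\eta+\ell(v)\big)=\frac d{dt}(\mathsf m-\mathbb Ik)
=e\times D\kappa-(A+B-C)\,e\times\eta-e\times\ell(v).
\]
Together with \eqref{weak}, this shows that the inviscid linearization at $\st$ is
$\dot y=Ly$, where
\begin{equation}\label{L}
L(U,\kappa):=(-KU-J^*D\kappa,\;JU).
\end{equation}
The operator $L$ is bounded on $X$, and $Q(Ly,y)=0$. We say that a top is
{\em spectrally unstable} if $L$ has an eigenvalue with positive real part.

\section{\large An Abstract Instability Theorem}
The linearization principle used in \cite{GM} requires parabolic smoothing. We
replace it with a Chetaev function built from the energy and finitely many smooth
observables. The construction starts from the classical solution of Liapunov's
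operator equation \cite{DK}.

In this section $X$ is a real Hilbert space, $X_*$ a dense subspace, $L$ a bounded
operator and $Q$ a bounded quadratic form. We assume:
\begin{itemize}
\item[(H1)] $Q(Ly,y)=0$ for all $y$;
\item[(H2)] $Q(y)+c_1|\pi y|^2\ge\|y\|^2$, for some $c_1>0$ and some bounded
operator $\pi$ of finite rank;
\item[(H3)] for some $\alpha>0$, $L$ has no spectrum on the line
$\re\zeta=\alpha$, and has an eigenvalue to the right of it.
\end{itemize}

\begin{theorem}\label{abstract}
There are $\theta>0$, vectors $y_*,y_1,\dots,y_N\in X_*$ and a form
$R(y)=\sum_j\pm\ip y{y_j}^2$ such that $R(y_*)>Q(y_*)$ and the following holds.
Let $\EE_0\in\R$, and let $y:[0,T]\to X$ be such that each $\ip{y(t)}{y_j}$ is
absolutely continuous and, for almost every $t$,
\begin{equation}\label{approx}
\Big|\frac d{dt}\ip y{y_j}-\ip{Ly}{y_j}\Big|\le\theta\|y\|,\qquad
Q(y)\le\EE_0+\theta\|y\|^2 .
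\end{equation}
Then $R(y(t))-\EE_0\ge e^{2\alpha t}\big(R(y(0))-\EE_0\big)$ on $[0,T]$.
\end{theorem}

\begin{proof}
Write $y=y_++y_-$ according to the parts of the spectrum to the right and to the
left of the line, and set
\[
R_0(y):=4\alpha c_1\int_0^\infty\Big(|\pi e^{-s(L-\alpha)}y_+|^2
-|\pi e^{s(L-\alpha)}y_-|^2\Big)ds .
\]
The integrand has finite rank and decays exponentially in norm, so $R_0$ is
represented by a compact operator. Differentiating along the flow of $L-\alpha$
and using (H2), we get
\[
2R_0(Ly,y)-2\alpha R_0(y)=4\alpha c_1\big(|\pi y_+|^2+|\pi y_-|^2\big)
\ge2\alpha\big(\|y\|^2-Q(y)\big).
\]
Since $X_*$ is dense, $R_0$ is a norm limit of forms $R$ of the stated type. We
fix one for which
\begin{equation}\label{chetaev}
2R(Ly,y)\ge2\alpha\big(R(y)-Q(y)\big)+\alpha\|y\|^2 .
\end{equation}
For small $\theta$, \eqref{approx} and \eqref{chetaev} give
$\frac d{dt}R(y)\ge2\alpha(R(y)-\EE_0)$, and the growth estimate follows.

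Finally, let $y(t)=\re(e^{\zeta t}\psi)\neq0$ solve $\dot y=Ly$ with
$\re\zeta>\alpha$. By (H1) and \eqref{chetaev}, $e^{-2\alpha t}(R-Q)(y(t))$ is
strictly increasing, and it tends to $0$ as $t\to-\infty$. So the open set
$\{R>Q\}$ is not empty, and it meets $X_*$.
\end{proof}

\section{\large Basic Properties of the Operator $L$}
We return to \eqref{L} and complexify. The forms $\ip\cdot\cdot$ and $Q$ become
sesquilinear, while the dot product stays bilinear. For $z\ne0$ put
\[
T(z):=z+iK-z^{-1}J^*DJ,\qquad
Q_z(U):=\|U\|^2+|z|^{-2}DJU\cdot\overline{JU}.
\]
Elimination of $\kappa$ shows that $L+iz$ is invertible exactly when $T(z)$ is. The
eigenvectors of $L$ for the eigenvalue $-iz$ are $y=(U,iJU/z)$ with $T(z)U=0$, and
they satisfy $Q(y)=Q_z(U)$. We call such a pair $(z,U)$, $U\ne0$, a {\em mode}, and
a {\em non-positive mode} if $Q_z(U)\le0$. If $(z,U)$ is a mode, so is
$(-\bar z,\overline U)$.

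Eigenvectors for eigenvalues $\zeta,\zeta'$ with $\zeta+\bar\zeta'\ne0$ are
$Q$-orthogonal. Furthermore,
\begin{equation}\label{two}
\text{a subspace on which $Q\le0$ has dimension at most two,}
\end{equation}
because $y\mapsto\kappa$ is injective on it. For non-real $z$, $T(z)$ is Fredholm
of index zero and $T(z)^*=T(\bar z)$. Hence the spectrum of $L$ in $\re\zeta>0$
consists of at most two eigenvalues, and a top is spectrally unstable if and only
if it has a mode with non-real $z$.

\begin{lemma}\label{modes}
Let $(\sigma,U)$ be a non-positive mode with $\sigma>0$. Then $JU\ne0$ and
$\sigma<1$. No purely imaginary eigenvalue of $L$ other than $\pm i\sigma$ has an
eigenvector with $Q\le0$. If $\dim\ker T(\sigma)>1$, this kernel contains a vector
with $Q_\sigma>0$.
\end{lemma}

\begin{proof}
If $JU=0$, then $Q_\sigma(U)=\|U\|^2>0$. So $JU\neq0$, and by \eqref{solid} the
third component of $\eta\times x$ has positive norm on the solid. Thus
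$|\ip{KU}U|\le2\int|U_h|^2dm<2\|U\|^2$. From $\ip{T(\sigma)U}U=0$ we get
$Q_\sigma(U)=2\|U\|^2+i\sigma^{-1}\ip{KU}U$, whence $\sigma<1$. If either of the
other claims failed, the given eigenvector, its conjugate and a further
eigenvector would span a subspace contradicting \eqref{two}.
\end{proof}

Different cavities are compared by the Piola transform. If $\Phi$ is a
diffeomorphism close to the identity and $F=\nabla\Phi$, then
$\Phi_*u:=(Fu/\det F)\circ\Phi^{-1}$ maps $L^2_\sigma(\cav)$ onto
$L^2_\sigma(\Phi(\cav))$. For every constant matrix $\mathbb M$,
\begin{equation}\label{piola}
\int_{\Phi(\cav)}\mathbb M\,\Phi_*u\cdot\Phi_*u'
=\int_\cav\frac{\mathbb MFu\cdot Fu'}{\det F},\qquad
\ell(\Phi_*u)=\int_\cav\Phi\times Fu .
\end{equation}
We pull back the form $\ip{T(z)U}{U'}$ of a nearby top in this way, and represent
it in the scalar product of the given top. The result is
$z\mathcal M+i\widetilde K-z^{-1}J^*\widetilde DJ$. Here $\mathcal M$ is
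self-adjoint, $\widetilde K$ is skew-adjoint, and
$(\mathcal M,\widetilde K,\widetilde D)$ is close in norm to $({\rm Id},K,D)$.

\begin{proposition}\label{open}
Spectral instability persists under small changes of the top and of $b$.
\end{proposition}

\begin{proof}
The modes with $\im z>0$ correspond to the zeros of
$\det[z-J(z\mathcal M+i\widetilde K)^{-1}J^*\widetilde D]$. This function is
holomorphic in the upper half-plane, behaves like $z^2$ as $z\to i\infty$, and
depends continuously on the data. Hurwitz's theorem applies.
\end{proof}

We next need elliptic regularity at non-real frequencies, with control of the
constants.

\begin{lemma}\label{regular}
Let $s\in\mathbb N$, and let $z$ be non-real and in a fixed bounded set. If
$v\in L^2_\sigma$ and $zv+2iP(e\times v)=f\in H^s$, then
$\|v\|_s\le c\,|\im z|^{-q}\|f\|_s$, for some integer $q=q(s)$.
\end{lemma}

\begin{proof}
For $s=0$ this holds because $2iP(e\times\cdot)$ is self-adjoint. Let
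$h_1,\dots,h_j$, $j\le s$, be smooth fields tangent to $\partial\cav$. Let
$\Phi_\eps$, $\eps\in\R^j$, be the composition of their flows; it preserves $\cav$.
By \eqref{piola}, $u_\eps=(\Phi_\eps^{-1})_*v$ solves an equation
$\mathcal A_\eps u_\eps=f_\eps$ in $L^2_\sigma$. The operator $\mathcal A_\eps$ is
smooth in $\eps$ in the operator norm, $\|\mathcal A_0^{-1}\|\le|\im z|^{-1}$, and
$f_\eps$ is of class $C^s$ with derivatives bounded by $c\|f\|_s$. Hence
$\partial_{\eps_1}\cdots\partial_{\eps_j}u_\eps|_{\eps=0}$ has $L^2$ norm at most
$c|\im z|^{-j-1}\|f\|_s$. As a distribution, it is the product of the operators
$h_l\cdot\nabla$ applied to $v$, plus shorter products with smooth coefficients. By
induction, all interior and tangential derivatives of order at most $s$ obey the
required bound.

Now $\diver v=0$ and $z\curl v-2i\partial_3v=\curl f$. Near $\partial\cav$ these
equations express $n\cdot\partial_nv$ and $z\,n\times\partial_nv-2in_3\partial_nv$
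through $\curl f$ and tangential derivatives. On $n^\perp$, the map
$a\mapsto z\,n\times a-2in_3a$ has eigenvalues $\pm iz-2in_3$, of modulus at least
$|\im z|$. So we can solve for $\partial_nv$, with coefficients whose derivatives
are bounded by powers of $|\im z|^{-1}$. Induction on the number of normal
derivatives ends the proof.
\end{proof}

We close this section with the geostrophic correction. Let
\[
\ZZ:=\{(\eta,v)\in\HH:\ \eta_h=0,\ P(e\times v)=0\},
\]
and let $\Pi$ be the orthogonal projection onto $\ZZ$. By \eqref{K}, $\ZZ$ is the
kernel of the compression $K_0$ of $K$ to $\ker J$. Define $S:\R^2\to\ZZ$ by
$Sq:=\Pi(q,0)$, and set
\begin{equation}\label{Mprime}
\Theta:=S^*S\ge0,\qquad
M':=\text{the larger eigenvalue of }\diag(A,B)-\Theta .
\end{equation}
For $Z=(\eta,v)\in\ZZ$ we have $\ip{Sq}Z=q\cdot\overline{\ell(v)}$. Hence $\Theta$
depends only on $C$ and $\cav$, and \eqref{K} gives
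\begin{equation}\label{PiK}
\Pi K=SJ,\qquad K\Pi=-J^*S^* .
\end{equation}
Notice that $D+\Theta$ has a negative eigenvalue if and only if $C-M'<b$.

We call $\cav$ {\em uniformly convex} if it is convex and its boundary has
positive Gaussian curvature.

\begin{proposition}\label{theta}
If $\Gamma$ is not trivial and $\cav$ is uniformly convex, then $\Theta=0$ and
$M'=M$.
\end{proposition}

\begin{proof}
We must show that $\ell(v)_h=0$ whenever $v\in L^2_\sigma$ and
$e\times v=\nabla\phi$. By convexity, $\phi$ is a function of $x_h$ on the
horizontal projection of $\cav$. The vertical thickness $\mathsf h(x_h)$ of $\cav$
is smooth there, has negative definite Hessian, and vanishes on the boundary.
Since $v$ is orthogonal to the gradients of functions of $x_h$, we have
$\diver(\mathsf h\,e\times\nabla\phi)=0$, that is,
$(e\times\nabla\mathsf h)\cdot\nabla\phi=0$. The level curves of $\mathsf h$ are
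connected, so $\phi$ is a function of $\mathsf h$, and is therefore
$\Gamma$-invariant. For horizontal $q$, the field $q\times x-2x_3\,q\times e$ is a
gradient. Thus $\ell(v)_h=2\int_\cav x_3\nabla\phi$. This horizontal vector is
fixed by $\Gamma$, so it vanishes.
\end{proof}

\section{\large The Spectrum of the Operator $L$ for a Generic Top}
We begin with what is true for every top. The conservation law behind part (i) is
a form of Greenspan's mean circulation theorem \cite{Gre}.

\begin{lemma}\label{every}
{\rm(i)} If $D+\Theta\ge0$, the top is not spectrally unstable.
{\rm(ii)} If $\det(D+\Theta)<0$, then $L$ has a positive eigenvalue.
{\rm(iii)} If $D+\Theta<0$, then $Q>0$ on $\ker L\setminus\{0\}$.
\end{lemma}

\begin{proof}
(i) Let $Ly=\zeta y$ with $\re\zeta>0$, so that $Q(y)=0$. Since $\Pi J^*=0$,
\eqref{PiK} gives $\Pi U=-S\kappa$. Then
$0=\|U-\Pi U\|^2+(D+\Theta)\kappa\cdot\bar\kappa$, so $U\in\ZZ$. It follows that
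$\zeta\kappa=JU=0$, and $y=0$.

(ii) Let $J^-:\R^2\to(\ker J)^\perp$ be the right inverse of $J$, and let $K_1$ be
the component of $KJ^-$ in $\ker J$. A number $\zeta>0$ is an eigenvalue if
$(\zeta^2+\zeta K+J^*DJ)U=0$ for some $U\ne0$. Write $U=J^-q+U_0$ with
$U_0\in\ker J$. The equation is equivalent to $U_0=-(\zeta+K_0)^{-1}K_1q$ together
with
\[
\big[\zeta\,(J^-)^*(\zeta+K)J^-+\zeta K_1^*(\zeta+K_0)^{-1}K_1+D\big]q=0 .
\]
This real $2\times 2$ matrix has positive determinant for large $\zeta$. As
$\zeta\to0$, we have $\zeta(\zeta+K_0)^{-1}\to\Pi$ strongly, and $\Pi K_1=S$. So
the matrix tends to $D+\Theta$, and its determinant vanishes at some $\zeta>0$.

(iii) If $Ly=0$, then $U\in\ZZ$, and $D\kappa=S^*U$ by \eqref{PiK}. If also
$Q(y)\le0$, then $\|U\|^2\le-D\kappa\cdot\bar\kappa\le\|U\|\,\|S\kappa\|$. Hence
$-D\kappa\cdot\bar\kappa\le\|S\kappa\|^2$, which forces $\kappa=0$ and $U=0$.
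\end{proof}

There remains the case $D+\Theta<0$, in which gyroscopic stabilization is
possible. In Lemmas \ref{count}--\ref{wall} we work under the following
assumption, which will turn out to be contradictory.
\begin{itemize}
\item[(A)] The given top satisfies $D+\Theta<0$, and has a neighborhood in
$\mathfrak T_\Gamma$ containing no spectrally unstable top.
\end{itemize}
In particular $D<0$. We use two perturbations. The first replaces $(A,B)$ by
$(A+\tau,B+\tau)$. The second replaces $\cav$ by $\Phi_\eps(\cav)$, where
$\Phi_\eps={\rm id}+\eps h$ and $h$ is any smooth $\Gamma$-equivariant field on
$\R^3$ with $\|h\|_{C^1}\le1$. By \eqref{K} and \eqref{piola}, the modes of the
perturbed top are the null vectors of
\[
T_\eps(z,\tau)=z\mathcal M_\eps+iK_\eps+J^*\big(\tau W(z)-z^{-1}D\big)J,\qquad
W(z)q:=(z+z^{-1})q+2i\,e\times q .
\]
Here $\mathcal M_\eps-{\rm Id}$ and $K_\eps-K$ are $O(\eps)$, uniformly in $h$. We
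drop the subscript when $\eps=0$. We now allow $\tau$ to be complex, and add an
artificial damping $\gamma\in\R$. Put
\[
\begin{gathered}
Q^{\eps,\tau}_z(U):=\ip{\mathcal M_\eps U}U+\re\tau\,|JU|^2
+|z|^{-2}(D-\re\tau)JU\cdot\overline{JU},\\
w_z(U):=\re\big(W(z)JU\cdot\overline{JU}\big).
\end{gathered}
\]
For real $\tau$, the first expression is the form $Q_z$ of the perturbed top. We
have
\begin{equation}\label{imag}
\im\ip{(T_\eps(z,\tau)+i\gamma)U}U
=\im z\;Q_z^{\eps,\tau}(U)+\im\tau\;w_z(U)+\gamma\|U\|^2 .
\end{equation}
Also $w_z(U)\ge(\re(z+z^{-1})-2)|JU|^2$, and the coefficient is positive near
every point of $(0,1)$. Whenever the inverse below exists, $J$ maps the kernel of
$T_\eps(z,\tau)+i\gamma$ isomorphically onto that of the $2\times2$ matrix
\begin{equation}\label{matrix}
z+J(z\mathcal M_\eps+iK_\eps+i\gamma)^{-1}J^*\big(\tau zW(z)-D\big).
\end{equation}
Let $d(z;\eps,\tau,\gamma)$ be its determinant.

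\begin{lemma}\label{count}
The given top has a non-positive mode $(\sigma_*,U_*)$ with $0<\sigma_*<1$. For
$\gamma>0$, the function $d(\,\cdot\,;0,0,\gamma)$ has exactly two zeros in
$\im z\ge0$, counted with multiplicity. As $\gamma\to0$, one tends to $\sigma_*$
and the other to $-\sigma_*$.
\end{lemma}

\begin{proof}
The function is holomorphic in $\im z>-\gamma$. It does not vanish at $0$, because
$J(\gamma+K)^{-1}J^*$ has positive symmetric part. At a zero, \eqref{imag} reads
\[
(\im z+\gamma)\|U\|^2+\im z\,|z|^{-2}DJU\cdot\overline{JU}=0 .
\]
Since $D<0$, this forces $\im z>0$. It then gives $Q_z(U)<0$, and so
$|z|^2\le\|D\|\,\|J\|^2$. The number of zeros is therefore independent of $\gamma$.
It equals two, because $d\to z^2$ locally uniformly as $\gamma\to\infty$.

At a zero put $y=(U,iJU/z)$, normalized by $|\kappa|=1$. Then $Q(y)<0$, so $y$ is
bounded, and $Ly=-izy+\gamma(U,0)$. As $\gamma\to0$, every weak limit point is an
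eigenvector of $L$ with $Q\le0$. The limit of $z$ is real by (A), and is not zero
by Lemma \ref{every}(iii). By Lemma \ref{modes} there are only two possible limits
$\pm\sigma_*$, with $0<\sigma_*<1$. The symmetry $z\mapsto-\bar z$ of the zeros
gives the last claim.
\end{proof}

\begin{lemma}\label{simple}
For a fixed cavity, there are at most countably many real $\tau$ for which the
perturbed top has a non-positive mode $(\sigma,U)$ with $\sigma>0$ and
$\dim\ker T_\eps(\sigma,\tau)>1$.
\end{lemma}

\begin{proof}
For each such $\tau$, use Lemma \ref{modes} to choose in the same kernel a vector
$\widetilde U$ with $Q_\sigma^{\eps,\tau}(\widetilde U)>0$. If there were
uncountably many, by separability one of the quadruples
$(\tau,\sigma,U,\widetilde U)$ would be the strong limit of others,
$(\tau_j,\sigma_j,U_j,\widetilde U_j)$, with $\tau_j\ne\tau$. By self-adjointness,
\[
\begin{split}
0&=\ip{(T_\eps(\sigma_j,\tau_j)-T_\eps(\sigma,\tau))U_j}U\\
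&=(\sigma_j-\sigma)\big(Q_\sigma^{\eps,\tau}(U)+o(1)\big)
+(\tau_j-\tau)\big(w_\sigma(U)+o(1)\big),
\end{split}
\]
and likewise for $\widetilde U$. The relation for $\widetilde U$ shows that
$(\sigma_j-\sigma)/(\tau_j-\tau)$ has a finite limit $l\le0$. The relation for $U$
then gives $l\,Q_\sigma^{\eps,\tau}(U)+w_\sigma(U)=0$. This is impossible, since
the first term is non-negative and the second is positive.
\end{proof}

Assumption (A) survives a small real change of $\tau$. So we may, and do, assume
that $\ker T(\sigma_*)$ is spanned by $U_*$. We normalize $|JU_*|=1$ and set
$\Lambda U:=JU\cdot\overline{JU_*}$.

\begin{lemma}\label{branch}
There is $r>0$ with the following property. For every $h$, and for $|\eps|$ small
enough depending on $h$, there are functions $\sigma_\eps(\tau)$ and
$U_\eps(\tau)$, holomorphic in the whole disc $|\tau|<r$, such that
\[
T_\eps(\sigma_\eps(\tau),\tau)U_\eps(\tau)=0,\qquad\Lambda U_\eps(\tau)=1,
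\]
and $\sigma_\eps$ is real for real $\tau$. These functions are bounded uniformly in
$h$ and $\eps$. As $(\eps,\tau)\to0$, we have $\sigma_\eps(\tau)\to\sigma_*$ and
$U_\eps(\tau)\rightharpoonup U_*$, uniformly in $h$.
\end{lemma}

\begin{proof}
Fix a closed disc $\Delta$ centered at $\sigma_*$ on which $\re(z+z^{-1})>2$.
Consider the solutions of
\begin{equation}\label{family}
(T_\eps(z,\tau)+i\gamma)U=0,\qquad U\ne0,\qquad z\in\Delta,\qquad
Q_z^{\eps,\tau}(U)\le0 .
\end{equation}
For small parameters they satisfy $\|U\|\le c|JU|$. Normalize them by $|JU|=1$ and
let $(\eps,\tau,\gamma)\to0$, with $h$ allowed to vary. Any weak limit is a
non-positive mode of the given top. By (A) and Lemma \ref{modes}, it is
$(\sigma_*,U_*)$ up to a unimodular factor. Therefore, if $r$ is small and
$|\eps|,|\tau|,|\gamma|<r$, every solution of \eqref{family} has
$z\notin\partial\Delta$ and $\|U\|\le c|\Lambda U|$. Moreover $z\to\sigma_*$ and
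$U/\Lambda U\rightharpoonup U_*$ as the parameters tend to zero. We also take $r$
so small that the tops with $\eps=0$ and $-r\le\tau\le r$ lie in the interior of
the neighborhood in (A).

Let $\gamma>0$ and $\im\tau\ge0$. By \eqref{imag}, a zero of $d$ in the closed
upper half of $\Delta$ has $\im z>0$ and gives a solution of \eqref{family}. So
there are no zeros on the boundary of this half-disc. By Lemma \ref{count} and the
argument principle there is exactly one inside. Being simple, it is holomorphic in
$\tau$. The matrix \eqref{matrix} has rank one there, so the null vector with
$\Lambda U=1$ is holomorphic as well. Let $\gamma\to0$ along a sequence, using
Montel's theorem in the weak topology. We obtain bounded holomorphic functions
$(\sigma^+,U^+)$ on $\{|\tau|<r,\ \im\tau>0\}$, which solve \eqref{family} with
$\gamma=0$ and satisfy $\Lambda U^+=1$. Since
$d(\bar z;0,0,-\gamma)=\overline{d(z;0,0,\gamma)}$, the same argument with
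$\gamma<0$ and the lower half of $\Delta$ gives $(\sigma^-,U^-)$ for $\im\tau<0$.

Now let $|\eps|$ be so small that none of the perturbed tops with $-r<\tau<r$ is
spectrally unstable. At a real $\tau$, every weak cluster value of
$(\sigma^\pm,U^\pm)$ is then a non-positive mode with positive frequency and
$\Lambda U=1$. By Lemmas \ref{modes} and \ref{simple}, there is only one such mode
unless $\tau$ belongs to a countable set. Thus the two pairs of bounded
holomorphic functions have the same weak boundary values almost everywhere. By
dominated convergence and Morera's theorem, they continue each other.
\end{proof}

We shall use a classical form of the maximum principle. If a vector-valued
function $f$ is holomorphic near $|\tau|\le\rho$, then
\begin{equation}\label{max}
\sup_{|\tau|\le\rho/2}\|f(\tau)\|
\le c(\rho,q)\sup_{|\tau|=\rho}|\im\tau|^q\|f(\tau)\| .
\end{equation}
To see this, consider $(\rho^2-\tau^2)^qf(\tau)$, and note that
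$|\rho^2-\tau^2|=2\rho|\im\tau|$ on the circle.

Write $\sigma(\tau)$ and $U(\tau)=(\eta(\tau),v(\tau))$ for the branch with
$\eps=0$. Testing its equation with vectors $(0,\varphi)$ gives
\begin{equation}\label{fluid}
\sigma v+2iP(e\times v)=-P(a\times x),\qquad
\sigma\curl v-2i\partial_3v=-2a,\qquad a:=\sigma\eta+i\,e\times\eta .
\end{equation}
For small $\tau$ we have $\eta_h\ne0$ and $\sigma\ne\pm1$, and hence $a_h\ne0$.

\begin{lemma}\label{lipschitz}
There are $r_1,c>0$, independent of $h$, such that $v(\tau)$ is bounded and
holomorphic in $|\tau|<r_1$ with values in $C^1(\overline\cav)$, and, in that disc,
\begin{equation}\label{lip}
|\sigma_\eps(\tau)-\sigma(\tau)|+\|U_\eps(\tau)-U(\tau)\|
\le c\,|\eps|\,\big(\|h\|_1+|\eps|\big)
\end{equation}
for all sufficiently small $|\eps|$.
\end{lemma}

\begin{proof}
We shrink the disc finitely many times, independently of $h$.

{\em Step 1: regularity.} Differentiate $T(\sigma(\tau),\tau)U(\tau)=0$ at $\tau=0$
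and multiply by $U_*$. This gives
$\sigma'(0)Q_{\sigma_*}(U_*)=-w_{\sigma_*}(U_*)<0$. Consequently
\begin{equation}\label{strict}
Q_{\sigma_*}(U_*)<0,\qquad \im\sigma(\tau)/\im\tau\ge c>0
\quad\text{for small non-real }\tau .
\end{equation}
By \eqref{fluid} and Lemma \ref{regular}, $\|v(\tau)\|_3\le c|\im\tau|^{-q}$. Apply
\eqref{max} to $\int v(\tau)\cdot\partial^\mu\varphi$, with $|\mu|\le3$ and
$\varphi\in C_0^\infty(\cav)$. It follows that $v(\tau)$ is bounded, and hence
holomorphic, in $H^3\subset C^1(\overline\cav)$ near $\tau=0$.

{\em Step 2: a resolvent estimate.} We claim that, for small non-real $\tau$,
\begin{equation}\label{reduced}
\|V\|\le c\,|\im\tau|^{-1}\|f\|\quad\text{if}\quad
T(\sigma(\tau),\tau)V=f,\quad\Lambda V=0 .
\end{equation}
Put $y=(V,iJV/\sigma_*)$ and $\psi=(U_*,iJU_*/\sigma_*)$. By \eqref{strict}, we can
achieve $Q(y,\psi)=0$ by adding a multiple of $U(\tau)$ to $V$. This does not
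change $f$, and the original vector is recovered as $V-(\Lambda V)U(\tau)$. So it
suffices to prove the estimate when $Q(y,\psi)=0$. Since
$T(-\sigma_*)\overline U_*=0$,
\[
2\sigma_*Q(y,\bar\psi)=\ip{(T(\sigma_*)-T(-\sigma_*))V}{\overline U_*}
=\ip{T(\sigma_*)V}{\overline U_*}=O(\|f\|+|\tau|\,\|V\|).
\]
The form $Q$ is given by an invertible operator, has two negative squares, and is
negative definite on the span of $\psi$ and $\bar\psi$. Hence it is coercive on the
$Q$-orthogonal complement of this span. Since
$Q^{0,\tau}_{\sigma(\tau)}(V)=Q(y)+O(|\tau|\,\|V\|^2)$, we get
\[
Q^{0,\tau}_{\sigma(\tau)}(V)\ge c^{-1}\|V\|^2-c\|f\|^2 .
\]
On the other hand, $\im\sigma$ and $\im\tau$ have the same sign, so \eqref{imag}
bounds the left side by $\|f\|\,\|V\|/|\im\sigma|$. This proves \eqref{reduced}.

{\em Step 3: comparison of the branches.} Put
$f_\eps:=(T_\eps-T)(\sigma_\eps,\tau)U_\eps$. The coefficients in \eqref{piola}
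differ from their values at $\eps=0$ by $O(|\eps|(|h|+|\nabla h|))$ pointwise.
Since $v(\tau)$ is bounded pointwise by Step 1,
\begin{equation}\label{feps}
\|f_\eps\|\le c\,|\eps|\,\big(\|h\|_1+\|U_\eps-U\|\big).
\end{equation}
Let $T^{[1]}$ be the divided difference of $T(\cdot,\tau)$ between $\sigma$ and
$\sigma_\eps$. Then
\[
T(\sigma,\tau)(U_\eps-U)=-(\sigma_\eps-\sigma)T^{[1]}U_\eps-f_\eps .
\]
The left side is orthogonal to $U(\bar\tau)$, because
$T(\sigma(\tau),\tau)^*=T(\sigma(\bar\tau),\bar\tau)$. By Lemma \ref{branch},
$\ip{T^{[1]}U_\eps}{U(\bar\tau)}$ is close to $Q_{\sigma_*}(U_*)\ne0$. Hence
$|\sigma_\eps-\sigma|\le c\|f_\eps\|$, and \eqref{reduced} gives
$|\im\tau|\,\|U_\eps-U\|\le c\|f_\eps\|$. The right side of \eqref{feps} is
$O(\eps)$, so \eqref{max} yields $\|U_\eps-U\|\le c|\eps|$ on a smaller disc. We
insert this in \eqref{feps} and use \eqref{max} again to obtain \eqref{lip}.
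\end{proof}

The estimate \eqref{lip} holds also for real $\tau$, where \eqref{fluid} is
hyperbolic. This is very restrictive.

\begin{lemma}\label{wall}
Let $-r_1<\tau<r_1$. If $\Gamma$ is finite, then $v(\tau)=0$ on $\partial\cav$. If
$\Gamma=SO(2)$, the component of $v(\tau)$ along the meridians of $\partial\cav$
vanishes.
\end{lemma}

\begin{proof}
Write $U_\eps=(\eta_\eps,u_\eps)$. By \eqref{lip}, along a sequence $\eps\to0$ the
difference quotients of $(\sigma_\eps,\eta_\eps,u_\eps)$ have a weak limit
$(\dot\sigma,\dot\eta,\dot u)$, of norm at most $c\|h\|_1$. The physical velocity
$v_\eps=(\Phi_\eps)_*u_\eps$ solves \eqref{fluid} in $\Phi_\eps(\cav)$, with
$\sigma_\eps,\eta_\eps$ in place of $\sigma,\eta$. For test fields $\varphi$ we
have $\int v_\eps\cdot\varphi=\int(\nabla\Phi_\eps)u_\eps\cdot(\varphi\circ\Phi_\eps)$.
So $(v_\eps-v)/\eps$ converges, as a distribution in $\cav$, to
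$v':=\dot u-\curl(v\times h)$. Since $v\in C^1(\overline\cav)$ and
$\dot u\in L^2_\sigma$, we obtain $\|v'\|_0\le c\|h\|_1$ and
\begin{equation}\label{shape}
\begin{gathered}
\sigma\curl v'-2i\partial_3v'=-\dot\sigma\curl v-2\dot a,\\
\int_\cav v'\cdot\nabla\chi=-\int_{\partial\cav}(h\cdot n)\,v\cdot\nabla\chi
\qquad\text{for all }\chi\in C^\infty(\R^3).
\end{gathered}
\end{equation}
The right side of the first equation is bounded pointwise, uniformly in $h$.

Fix $x_0\in\partial\cav$ off the axis, with normal $n_0$. If $\Gamma$ is finite,
let $\mathbb E=\R^3$. Otherwise let $\mathbb E$ be the plane containing $x_0$ and
the axis. Put $N=\dim\mathbb E$. Choose $\phi\in C_0^\infty(\mathbb E)$ with small
$C^1$ norm and $\phi(0)\ne0$. For small $\delta>0$ define
\[
h(x_0+\delta\xi)=\delta\,\phi(\xi)\,n_0,\qquad\xi\in\mathbb E,
\]
near $x_0$, and extend $h$ by $\Gamma$-equivariance and by zero. Then
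$\|h\|_{C^1}\le1$ and $\|h\|_1\le c\,\delta^{N/2}$. When $\Gamma=SO(2)$, the
relations \eqref{shape} commute with rotations. In that case we replace $v$, $v'$
and $\dot a$ by their azimuthal Fourier components of a fixed order $l$, and use
test functions $\chi$ of order $-l$.

The fields $\xi\mapsto v'(x_0+\delta\xi)$, extended by zero, are then bounded in
$L^2$ on balls of $\mathbb E$ whose radii tend to infinity. Along a sequence
$\delta\to0$ they converge weakly to a field $V\in L^2(\mathbb E_-;\mathbb C^3)$,
where $\mathbb E_-=\{\xi\cdot n_0<0\}$. When $N=2$, azimuthal derivatives and
curvature terms are of order zero and disappear in the limit, and we regard $V$ as
constant in the direction normal to $\mathbb E$. In both cases \eqref{shape}
becomes
\begin{equation}\label{half}
\sigma\curl V=2i\partial_3V,\qquad
\int_{\mathbb E_-}V\cdot\nabla\chi
=-\int_{\partial\mathbb E_-}\phi\;v(x_0)\cdot\nabla\chi .
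\end{equation}
By density, the second relation holds for all Schwartz functions $\chi$ on
$\mathbb E$. In particular $\diver V=0$, and therefore
$\sigma^2\Delta V=4\partial_3^2V$ in $\mathbb E_-$.

Since $0<\sigma<1$, the form $p(\vartheta)=\sigma^2|\vartheta|^2-4\vartheta_3^2$
is non-degenerate and indefinite on $\mathbb E$. Its null vectors span $\mathbb E$,
so one of them satisfies $n_0\cdot\nabla p\ne0$. Hence there is a non-empty open
set $\mathcal O\subset\partial\mathbb E_-$ such that, for
$\vartheta\in\mathcal O$, the polynomial $t\mapsto p(\vartheta+tn_0)$ has a simple
real root. Being real and of degree at most two, it then has only real roots. Take
the Fourier transform of $V$ along $\partial\mathbb E_-$. For almost every
$\vartheta\in\mathcal O$, it is a trigonometric sum in the normal variable and is
square integrable on a half-line. So it is zero.

The second relation in \eqref{half} now gives
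$(v(x_0)\cdot\vartheta)\,\widehat\phi_0(\vartheta)=0$ on $\mathcal O$, where
$\phi_0=\phi|_{\partial\mathbb E_-}$. The function $\widehat\phi_0$ is analytic and
not identically zero. Thus $v(x_0)\cdot\vartheta=0$ for all
$\vartheta\in\partial\mathbb E_-$. Since $v\cdot n=0$, the order $l$ is arbitrary,
and the points $x_0$ are dense in $\partial\cav$, the lemma follows.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{spectral}
Fix $\Gamma$, $\lambda>0$ and $\beta\ge0$. The set
$\mathfrak U\subset\mathfrak T_\Gamma$ of spectrally unstable tops is open, and
\[
\mathfrak U\ \subset\ \{\lambda^2(C-M')<\beta^2\}\ \subset\ \overline{\mathfrak U}.
\]
\end{theorem}

\begin{proof}
Openness is Proposition \ref{open}, and the first inclusion is Lemma
\ref{every}(i). Let $D+\Theta$ have a negative eigenvalue. After an arbitrarily
small change of $\tau$, we have either $\det(D+\Theta)<0$ or $D+\Theta<0$. In the
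first case Lemma \ref{every}(ii) applies. So it remains to show that (A) is
impossible.

If $\Gamma$ is finite, integrate the second equation of \eqref{fluid} over $\cav$.
By Lemma \ref{wall} we get $a=0$, which contradicts $a_h\ne0$.

Let $\Gamma=SO(2)$. By Lemmas \ref{lipschitz} and \ref{wall}, the meridional trace
of $v(\tau)$ vanishes for complex $\tau$ as well. For $\im z>0$ and
$a\in\mathbb C^3$, let $v_{z,a}$ solve $zv+2iP(e\times v)=-P(a\times x)$. By Lemma
\ref{regular}, it is holomorphic in $z$ with values in $H^3$. The vectors $a$ for
which its meridional trace vanishes form a subspace invariant under $SO(2)$. For
$z=\sigma(\tau)$ this subspace contains a vector with $a_h\ne0$, and so it contains
one of the vectors $e_1\pm ie_2$. One of them, say $a_0$, occurs for uncountably
many $z$, and hence for all $z$. As $z\to i\infty$, we have
$-zv_{z,a_0}\to P(a_0\times x)$ in $H^3$. Therefore $P(a_0\times x)$ has zero
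circulation along the boundary of the section $\cav\cap\{x_1=0\}$. But its curl is
$2a_0$, so by Stokes' theorem that circulation is twice the area of the section.
This contradiction ends the proof.
\end{proof}

\section{\large Properties of the Nonlinear Terms}
We need one estimate for weak solutions and two for classical ones. Let
$X_*:=(\R^3\oplus\mathcal D)\oplus\R^2$, which is dense in $X$. Apart from the
viscous term, the terms discarded in deriving \eqref{L} are at least quadratic in
$y$. In \eqref{weak} no derivative falls on $v$. Hence, for every $y'\in X_*$ and
every weak solution,
\begin{equation}\label{remainder}
\Big|\frac d{dt}\ip y{y'}-\ip{Ly}{y'}\Big|\le c(y')\,(\nu+\|y\|)\,\|y\|
\qquad\text{while }k_3>0\text{ and }\|y\|\le1 .
\end{equation}

Now let $\nu=0$ and $s\ge3$. Let $X^s=\R^3\oplus(H^s\cap L^2_\sigma)\oplus\R^3$,
with the standard scalar product $(\cdot,\cdot)_s$ of a direct sum. In the variable
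$Y=(\eta,v,k-e)$, with the constraint $|k|=1$ dropped, \eqref{motion} is exactly
quadratic:
\begin{equation}\label{quadratic}
\dot Y=\widehat LY+N(Y,Y),\qquad
N(Y,Y')=\big(0,-P(v\cdot\nabla v'),0\big)+N_1(Y,Y').
\end{equation}
Here $\widehat L=L\oplus0$, the last summand acting on $k_3-1$, and the bilinear
map $N_1$ is bounded on $X^s$. Indeed, solving \eqref{motion} for $v_t$ and
$\dot\omega$ only adds terms with values in a finite-dimensional space of smooth
vectors. The convective term enters these through
\[
e_j\cdot\ell\big(P(v\cdot\nabla v')\big)
=-\int_\cav v'\cdot(v\cdot\nabla)P(e_j\times x),
\]
which involves no derivative of $v$ or $v'$. Thus $N$ inherits the standard
estimates for the Euler equations in a bounded domain \cite{Te,KL}:
\begin{equation}\label{euler}
\|N(Y,Y')\|_s\le c\|Y\|_s\|Y'\|_{s+1},\qquad
|(N(Y,Y'),Y')_s|\le c\|Y\|_s\|Y'\|_s^2 .
\end{equation}
The local theory of \cite{Te,KL} is unaffected by the bounded terms $\widehat L$
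and $N_1$. So smooth data give a unique smooth solution of \eqref{quadratic}, which
continues as long as its $X^s$ norm stays bounded.

\section{\large Nonlinear Stability and Instability}
We first show that spectral instability tilts the axis of the top. The proof of
part (a) uses Grenier's method of high-order approximate solutions \cite{Gren},
started from $t=-\infty$.

\begin{theorem}[Nonlinear instability]\label{nonlinear}
Let the top be spectrally unstable.
\begin{itemize}
\item[{\rm(a)}] Let $\nu=0$. There is $\mu>0$ such that, for every $s\ge3$,
\eqref{motion} has a classical solution on $(-\infty,0]$ with
\[
c^{-1}e^{\mu t}\le|k-e|\le\|v\|_s+|\omega-\lambda e|+|k-e|\le c\,e^{\mu t}.
\]
In particular $\st$ is unstable.
\item[{\rm(b)}] There are $\nu_0,\eps_0,\alpha,c>0$ with the following property.
For every small $\delta>0$ there are smooth data, at distance $O(\delta)$ from
$\st$ in every $H^s$, such that for each $\nu\in[0,\nu_0]$ no weak solution with
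these data satisfies $|k-e|\le\eps_0$ throughout
$[0,\ \alpha^{-1}\log(1/\delta)+c]$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\zeta$ be an eigenvalue of $\widehat L$ with largest real part $\mu$. Let
$\psi$ be an eigenvector, taken real if $\zeta$ is real. Set $Y_{10}=\psi$ and
$Y_{01}=\bar\psi$, and define $Y_{pq}$ for $p+q\ge2$ by
\[
(p\zeta+q\bar\zeta-\widehat L)Y_{pq}=\sum N(Y_{p'q'},Y_{p-p',\,q-q'}),
\]
where the sum runs over the terms already defined. The operator on the left is
invertible, since $(p+q)\mu>\mu$. Its liquid component is an equation of the type
in Lemma \ref{regular}, so all the $Y_{pq}$ are smooth. The real function
\[
Y^a=\sum_{1\le p+q\le j}e^{(p\zeta+q\bar\zeta)t}\,Y_{pq}
\]
solves \eqref{quadratic} for $t\le0$, up to an error $O(e^{(j+1)\mu t})$ in $X^s$.

Let $Y^a+Z$ be the exact solution with $Z(-T)=0$. While $\|Z\|_s\le1$ and
$\|Y^a\|_{s+1}\le1$, \eqref{euler} gives
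\[
\frac d{dt}\|Z\|_s\le c_s\|Z\|_s+c\,e^{(j+1)\mu t},
\]
with $c_s$ independent of $j$. Fix $j\ge1$ with $(j+1)\mu>c_s$. Then there is
$t_0<0$ such that the solution exists on $[-T,t_0]$ and satisfies
$\|Z\|_s\le ce^{(j+1)\mu t}$, with $t_0$ and $c$ independent of $T$. Letting
$T\to\infty$, we obtain by compactness a solution on $(-\infty,t_0]$ with
$Y=2\re(e^{\zeta t}\psi)+O(e^{2\mu t})$ in $X^s$. The conserved quantities take
their values at $-\infty$, so $|k|=1$ and $\EE=0$. By \eqref{energy},
$\|y\|\le c|\kappa|$ for very negative $t$, and there also
$\|y\|\ge c^{-1}e^{\mu t}$. A translation in time gives (a).

(b) Hypotheses (H1)--(H3) hold with $\pi y=\kappa$, if $\alpha>0$ is smaller than
the real parts of all the unstable eigenvalues. Take $R$, $y_*$ and $\theta$ from
Theorem \ref{abstract}, and choose $y(0)=\delta y_*$ with $k_3(0)>0$. By
\eqref{energy}, $R(y(0))-\EE(0)\ge c^{-1}\delta^2$ for small $\delta$. Suppose that
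$|k-e|\le\eps_0$ on $[0,T]$. Then \eqref{energy} gives
\[
\|y\|\le c(\delta+\eps_0),\qquad Q(y)\le\EE(0)+c\,\eps_0^2\|y\|^2 .
\]
By \eqref{remainder}, the conditions \eqref{approx} hold with $\EE_0=\EE(0)$,
provided $\nu_0$, $\eps_0$ and $\delta$ are small. Theorem \ref{abstract} then
yields $\delta^2e^{2\alpha T}\le c$, which proves (b).
\end{proof}

We come to the characterization of stability.

\begin{theorem}[Generic necessity of Sobolev's condition]\label{main}
Let $\beta\ge0$ and $\lambda>0$.
\begin{itemize}
\item[{\rm(i)}] For every top, \eqref{sob} implies that $\st$ is stable for all
$\nu\ge0$.
\item[{\rm(ii)}] For every $\Gamma$ there is an open and dense subset of
$\mathfrak T_\Gamma$ on which $\lambda^2(C-M')<\beta^2$ implies both conclusions of
Theorem \ref{nonlinear}.
\item[{\rm(iii)}] Let $\Gamma$ be non-trivial, and consider the tops in
$\mathfrak T_\Gamma$ with uniformly convex cavity. On an open and dense set of
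them, $\st$ is stable for $\nu=0$ if and only if
\[
C>M\quad\text{and}\quad\lambda^2>\frac{\beta^2}{C-M}.
\]
Moreover, there is a residual set of such tops, independent of $\lambda$, for each
of which this equivalence holds on an open and dense set of speeds $\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Rumyantsev's argument \cite{Rum}. Condition \eqref{sob} means that
$D>0$, and stability follows from \eqref{energy} and the continuity of $k$.

The boundary of the open set $\mathfrak U$ is closed and nowhere dense. By Theorem
\ref{spectral}, outside this boundary the inequality $\lambda^2(C-M')<\beta^2$
implies spectral instability. This proves (ii).

Uniform convexity is an open condition, and $M'=M$ by Proposition \ref{theta}. The
first claim of (iii) follows on removing, in addition, the closed nowhere dense set
$\{\lambda^2(C-M)=\beta^2\}$. For the second claim, remove the set $\{C=M\}$ and
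the boundaries of the sets $\mathfrak U$ for all rational $\lambda>0$. Each
remaining top is spectrally unstable at every rational $\lambda$ with
$\lambda^2(C-M)<\beta^2$. By Proposition \ref{open}, it is so on an open and dense
subset of that range. Finally, equality $\lambda^2(C-M)=\beta^2$ holds for at most
one $\lambda$.
\end{proof}

\begin{remark}\rm
Some tops must be excluded. If $\cav$ is a ball centered on the axis, the pressure
of an ideal liquid exerts no torque about its center. For classical solutions the
solid then moves like a rigid top carrying a point mass. A slender symmetric top of
this kind stays upright if it spins fast enough, although $C<M$. By Theorem
\ref{main}, an arbitrarily small change of $A$, $B$ and of the cavity, within
smooth surfaces of revolution, makes it exponentially unstable. The growth rate may
be very small, and we make no claim about the measure of the exceptional set of
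speeds.
\end{remark}

\begin{remark}\rm
Without symmetry, $M'$ can be smaller than $M$. Let $\cav$ be the image of a ball
centered at $O$ under the shear $x\mapsto x+\varsigma x_1e$, $\varsigma\neq0$. The
field $v=e\times x-\varsigma x_2e$ belongs to $L^2_\sigma$, satisfies
$P(e\times v)=0$, and has $\ell(v)\cdot e_1\ne0$. So $\Theta_{11}>0$, and $M'<M$ if
$A>B$. In the range $\lambda^2(C-M)<\beta^2\le\lambda^2(C-M')$, the top is not
spectrally unstable with an ideal liquid, by Lemma \ref{every}(i), although
\eqref{sob} fails. Its nonlinear stability for $\nu=0$ in this range remains open.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{CV} Y. Colin de Verdi\`ere and J. Vidal, The spectrum of the Poincar\'e
operator in an ellipsoid, arXiv:2305.01369.
\bibitem{CPV} S. Cuccagna, D. Pelinovsky and V. Vougalter, Spectra of positive and
negative energies in the linearized NLS problem, {\em Comm. Pure Appl. Math.}
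{\bf 58} (2005), 1--29.
\bibitem{DK} Ju.L. Daleckii and M.G. Krein, {\em Stability of Solutions of
Differential Equations in Banach Space}, Amer. Math. Soc., 1974.
\bibitem{GM} G.P. Galdi and G. Mazzone, Nonlinear stability analysis of a spinning
top with an interior liquid-filled cavity, arXiv:2002.02278.
\bibitem{GMM} G.P. Galdi, G. Mazzone and M. Mohebbi, On the motion of a
liquid-filled heavy body around a fixed point, {\em Quart. Appl. Math.} {\bf 76}
(2018), 113--145.
\bibitem{Gre} H.P. Greenspan, {\em The Theory of Rotating Fluids}, Cambridge Univ.
Press, 1968.
\bibitem{Gren} E. Grenier, On the nonlinear instability of Euler and Prandtl
equations, {\em Comm. Pure Appl. Math.} {\bf 53} (2000), 1067--1091.
\bibitem{Gri} M. Grillakis, Analysis of the linearization around a critical point
of an infinite dimensional Hamiltonian system, {\em Comm. Pure Appl. Math.}
{\bf 43} (1990), 299--333.
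\bibitem{He} D. Henry, {\em Perturbation of the Boundary in Boundary-Value Problems
of Partial Differential Equations}, Cambridge Univ. Press, 2005.
\bibitem{IT} A.Yu. Ishlinskii and M.E. Temchenko, On small oscillations of the
vertical axis of a top with a cavity completely filled with an ideal incompressible
liquid, {\em Zh. Prikl. Mekh. Tekh. Fiz.} {\bf 3} (1960), 65--75.
\bibitem{KL} T. Kato and C.Y. Lai, Nonlinear evolution equations and the Euler
flow, {\em J. Funct. Anal.} {\bf 56} (1984), 15--28.
\bibitem{KV} O.N. Kirillov and F. Verhulst, From rotating fluid masses and
Ziegler's paradox to Pontryagin- and Krein spaces and bifurcation theory,
arXiv:1907.04144.
\bibitem{KSY} A.G. Kostyuchenko, A.A. Shkalikov and M.Yu. Yurkin, On the stability
of a top with a cavity filled with a viscous fluid, {\em Funct. Anal. Appl.}
{\bf 32} (1998), 100--113.
\bibitem{LZ} Z. Lin and C. Zeng, Instability, index theorem, and exponential
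trichotomy for linear Hamiltonian PDEs, {\em Mem. Amer. Math. Soc.} {\bf 275}
(2022); arXiv:1703.04016.
\bibitem{Rum} V.V. Rumyantsev, On the stability of rotation of a top with a cavity
filled with a viscous liquid, {\em J. Appl. Math. Mech.} {\bf 24} (1960), 903--912.
\bibitem{Sob} S.L. Sobolev, On the motion of a symmetric top with a cavity filled
with a liquid, {\em Zh. Prikl. Mekh. Tekh. Fiz.} {\bf 3} (1960), 20--55.
\bibitem{St} K. Stewartson, On the stability of a spinning top containing liquid,
{\em J. Fluid Mech.} {\bf 5} (1959), 577--592.
\bibitem{Te} R. Temam, On the Euler equations of incompressible perfect fluids,
{\em J. Funct. Anal.} {\bf 20} (1975), 32--43.
\bibitem{Yu} M.Yu. Yurkin, The finite dimension property of small oscillations of a
top with a cavity filled with an ideal fluid, {\em Funct. Anal. Appl.} {\bf 31}
(1997), 40--51.
\end{thebibliography}
\end{document}
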